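\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Positive definite collections of disks]{A short proof of Tkachev's theorem on positive definite collections of disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tkachev determined the radii for which the Gustafsson--Putinar matrix of $n$ congruent disks centered at the $n$th roots of unity is positive definite. We give a short, self-contained proof of his theorem, including the Bessel asymptotics of the critical radius. The eigenvalues are Taylor coefficients of one logarithm, and one identity between consecutive eigenvalues gives both directions of the criterion.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $a_j=e^{2\pi\mathrm{i}j/n}$. To the disks of radius $r>0$ centered at $a_1,\dots,a_n$ associate the Hermitian matrix $Q=Q(r)$ with entries
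\[
Q_{ij}=-\prod_{k=1}^n\bigl[(a_i-a_k)(\bar a_j-\bar a_k)-r^2\bigr],
\qquad 1\le i,j\le n.
\]
Put $\nu=\lfloor n/2\rfloor$ and $h=n-\nu=\lceil n/2\rceil$. With $F$ denoting the Gauss hypergeometric series, let
\begin{equation}\label{H}
\begin{split}
H_n(z)&=z^\nu F(-\nu,\nu-n;1-n;-1/z)\\
&=\frac{\nu!\,h!}{(n-1)!}\sum_{k=0}^{\nu}
\frac{(n-k-1)!}{k!\,(h-k)!\,(\nu-k)!}\,z^{\nu-k}.
\end{split}
\end{equation}

\begin{theorem}[Tkachev \cite{T}]
The matrix $Q(r)$ is positive definite if and only if $r<\rho_n$, where $\rho_2=\sqrt2$, $\rho_3=1$, and
\[
\rho_n=\sqrt{1+\mu_n}\qquad(n\ge4),
\]
with $\mu_n$ the smallest real zero of $H_n$ other than $-1$. Moreover,
\[
\lim_{n\to\infty}n\rho_n=j_{1,1},
\]
the first positive zero of the Bessel function $J_1$.
\end{theorem}

This is Theorem~1 of \cite{T}, together with the ``if and only if'' assertion of its abstract and Lemma~1.

\subsection*{Previous work}
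Gustafsson and Putinar \cite[Lemma~3.1]{GP} proved that the analogous matrix is positive definite for every finite collection of disjoint disks. Tkachev's theorem gives the exact threshold for the regular polygon, where the disks may overlap. His proof, the only one I know, has five parts (numbered as in the arXiv version of \cite{T}).
\begin{enumerate}
\item[(a)] A perturbation argument gives positivity for small radii, and the Schur product theorem shows that positivity survives shrinking the radii (Propositions~1 and~2).
\item[(b)] The eigenvalues are computed as hypergeometric polynomials, using Cardan's identity and sums over roots of unity (Theorem~2).
\item[(c)] Hypergeometric transformations and an induction on $n$ show that all their zeros are real and locate them (Lemma~3 and Theorem~3).
\item[(d)] The zeros of consecutive polynomials are shown to interlace (Theorem~4).
\item[(e)] The limit is deduced from a Mehler--Heine theorem on zeros of Jacobi polynomials.
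\end{enumerate}

\subsection*{What is new}
The contribution of this note is a simpler proof. The identity \eqref{ladder} below links eigenvalues number $m$ and $m+1$, and it contains a coefficient $n-2m-1$ that changes sign at the middle index. The new observation is that the identity proves sufficiency in the theorem on one side of the middle, and necessity on the other. A sign check at a single zero (Lemma~\ref{step}) thus replaces all of (a), (c) and (d). In addition, a generating function shortens (b), and gives the eigenvalues in a form from which both \eqref{ladder} and the Bessel limit can be read off. No result from \cite{T}, or from the theory of hypergeometric functions or orthogonal polynomials, is used. The argument covers every $r>0$, whereas the series in the Schur product argument require $r$ to be less than the side of the polygon.

Several ingredients are known. The circulant diagonalization and the quadratic factorization in Lemma~\ref{eig} follow \cite{T}, where equivalents of \eqref{second} and \eqref{sym} also appear. Identity \eqref{ladder} is a relation of Gauss's contiguous type, and Tkachev uses a first-order relation between the same polynomials in (d). Evaluating such relations at zeros is a standard device; see, for example, \cite{DJ}. The termwise limit at the end is the classical method of proving the Mehler--Heine formula \cite[\S8.1]{Sz}.

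\section{The eigenvalues}

Write $t=r^2$ and $\kappa_j=j(n-j)$. For $0\le m\le n-1$ define
\begin{equation}\label{f}
f_m(t)=\sum_{k\ge0}
\frac{\kappa_{m+1}\kappa_{m+2}\cdots\kappa_{m+k}}{k!\,(k+1)!}\,(-t)^k .
\end{equation}
The sum stops at $k=n-m-1$, because $\kappa_n=0$. In particular,
\[
f_m(0)=1,\qquad f_{n-1}(t)=1,\qquad f_{n-2}(t)=1-\tfrac{n-1}{2}\,t .
\]

\begin{lemma}\label{eig}
The eigenvalues of $Q$ are $n^2tf_m(t)$, $0\le m\le n-1$. The polynomial $tf_h(t)$ is a nonzero constant multiple of $H_n(t-1)$, and
\begin{equation}\label{sym}
f_{n-m}(t)=(1-t)^{2m-n}f_m(t)\qquad(h\le m\le n-1).
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
D(y)=(1-y)(1-wy)+ty=(1-\alpha y)(1-\beta y),
\]
so that $\alpha\beta=w$. For $w=a_i\bar a_j$ and $y=a_j\bar a_k$, the $k$th factor in $Q_{ij}$ is
\[
(w-1/y)(1-y)-t=-D(y)/y .
\]
As $k$ varies, $y$ runs over the $n$th roots of unity, and $\prod_{y^n=1}(-y)=-1$. Hence
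\[
Q_{ij}=\prod_{y^n=1}D(y)=(1-\alpha^n)(1-\beta^n)=1+w^n-\alpha^n-\beta^n .
\]
This is $n$ times the coefficient of $y^n$ in the formal power series
\[
L=\log\frac{D(y)}{(1-y)(1-wy)}
=\sum_{k\ge0}\frac{(-1)^k}{k+1}\left(\frac{ty}{(1-y)(1-wy)}\right)^{k+1}.
\]
Treat $w$ as an indeterminate and insert the binomial series
\[
\Bigl(\frac{y}{1-y}\Bigr)^{k+1}=\sum_{l\ge1}\binom{l-1}{k}y^l,
\qquad
\frac1{(1-wy)^{k+1}}=\sum_{m\ge0}\binom{m+k}{k}w^my^m .
\]
The coefficient of $w^my^n$ in $L$ is $0$ for $m\ge n$, and for $m<n$ it is
\[
t\sum_{k\ge0}\binom{n-m-1}{k}\binom{m+k}{k}\frac{(-t)^k}{k+1}=tf_m(t).
\]
Thus $Q_{ij}=nt\sum_{m=0}^{n-1}f_m(t)\,a_i^m\bar a_j^m$. The $n$ vectors $(a_1^m,\dots,a_n^m)$ are orthogonal and have squared length $n$, so they are eigenvectors with eigenvalues $n^2tf_m(t)$.

For $1\le m\le n-1$, the terms $\log(1-y)$ and $\log(1-wy)$ contribute nothing to the coefficient of $w^my^n$. So $tf_m(t)$ is also the coefficient of $w^my^n$ in
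\[
\log D(y)=-\sum_{N\ge1}\frac1N\bigl(-wy^2+wy+(1-t)y\bigr)^N .
\]
To obtain $w^my^n$ we must take the three summands $k$, $m-k$ and $n-m-k$ times, for some $k$, and then $N=n-k$. Therefore
\begin{equation}\label{second}
tf_m(t)=-\sum_{k=0}^{\min(m,n-m)}
\frac{(-1)^k\,(n-k-1)!}{k!\,(m-k)!\,(n-m-k)!}\,(1-t)^{n-m-k}.
\end{equation}
Replacing $m$ by $n-m$ gives \eqref{sym}. Taking $m=h$ and comparing with \eqref{H} gives the assertion about $H_n$.
\end{proof}

\section{Passing positivity from one eigenvalue to the next}

\begin{lemma}
For $0\le m\le n-2$,
\begin{equation}\label{ladder}
\kappa_{m+1}(1-t)f_{m+1}(t)=\kappa_{m+1}f_m(t)+(n-2m-1)\,tf_m'(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $A_k$ be the coefficient of $(-t)^k$ in $f_m$. By \eqref{f}, the coefficients of $(-t)^k$ on the left and right sides are
\[
A_k\bigl[\kappa_{m+k+1}+k(k+1)\bigr]
\qquad\text{and}\qquad
A_k\bigl[\kappa_{m+1}+(n-2m-1)k\bigr].
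\]
They agree, since $\kappa_{m+k+1}-\kappa_{m+1}=k(n-2m-2-k)$.
\end{proof}

\begin{lemma}\label{step}
Let $0<t<1$ and $0\le m\le n-2$, and suppose that $f_{m+1}>0$ on $[0,t]$. If $m\ge h$, suppose also that $f_m(t)>0$. Then $f_m>0$ on $[0,t]$.
\end{lemma}

\begin{proof}
Otherwise $f_m$ has a zero in $(0,t]$, since $f_m(0)=1$. At every such zero $x$, identity \eqref{ladder} gives
\[
(n-2m-1)\,f_m'(x)>0 .
\]
If $m<h$, this fails at the first zero, because $n-2m-1\ge0$ and $f_m(0)>0$ forces $f_m'(x)\le0$ there. If $m\ge h$, it fails at the last zero in $(0,t]$, because $n-2m-1<0$ and $f_m(t)>0$ forces $f_m'(x)\ge0$ there.
\end{proof}

\section{Proof of the theorem}

By Lemma~\ref{eig}, $Q$ is positive definite exactly when $f_m(t)>0$ for all $m$. For $n=2$ these polynomials are $1-t/2$ and $1$, so the condition is $t<2$. For $n=3$ they are $1-t+t^2/3$ (always positive), $1-t$ and $1$, so the condition is $t<1$. From now on let $n\ge4$.

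\subsection*{The critical radius}
We claim that, for $0<t<1$,
\begin{equation}\label{crit}
Q\text{ is positive definite}\iff f_h>0\text{ on }[0,t].
\end{equation}
If $Q$ is positive definite, start from $f_{n-1}=1$ and apply Lemma~\ref{step} for $m=n-2,\dots,h$. This gives $f_h>0$ on $[0,t]$. Conversely, if $f_h>0$ on $[0,t]$, apply Lemma~\ref{step} for $m=h-1,\dots,0$. This gives $f_m(t)>0$ for $m\le h$, and \eqref{sym} then gives it for $m>h$. So \eqref{crit} holds.

For $t\ge2/3$ we have $f_{n-2}(t)=1-(n-1)t/2\le0$, so $Q$ is not positive definite. By \eqref{crit} at $t=2/3$, the polynomial $f_h$ has a first positive zero $\tau\le2/3$. It follows that, for all $t>0$, the matrix $Q$ is positive definite if and only if $t<\tau$.

By \eqref{f}, $f_h\ge1$ on $(-\infty,0]$, so $\tau$ is the smallest real zero of $f_h$. By Lemma~\ref{eig}, $\tau-1$ is then the smallest real zero of $H_n$ other than $-1$. Thus $\tau=1+\mu_n=\rho_n^2$.

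\subsection*{The limit}
The number $n\rho_n$ is the first positive zero of
\[
g_n(x)=f_h(x^2/n^2)=\sum_{k=0}^{\nu-1}\frac{(-x^2/4)^k}{k!\,(k+1)!}
\prod_{j=1}^k\frac{4\kappa_{h+j}}{n^2}.
\]
Each factor $4\kappa_{h+j}/n^2$ occurring here lies in $[0,1]$, and it tends to $1$ as $n\to\infty$ with $j$ fixed. By dominated convergence,
\[
g_n(x)\longrightarrow\sum_{k\ge0}\frac{(-x^2/4)^k}{k!\,(k+1)!}=\frac{2J_1(x)}{x}
\]
uniformly on bounded intervals. The limit is positive on $[0,j_{1,1})$. It changes sign at $j_{1,1}$, since a nonzero solution of Bessel's differential equation has only simple zeros in $x>0$. So for each small $\varepsilon>0$ and all large $n$, we have $g_n>0$ on $[0,j_{1,1}-\varepsilon]$ and $g_n(j_{1,1}+\varepsilon)<0$. Hence $|n\rho_n-j_{1,1}|<\varepsilon$. \qed

\begin{remark}
The abstract of \cite{T} states the result in Jacobi notation. The standard hypergeometric forms of the Jacobi polynomials \cite[\S\S4.21--4.22]{Sz} read
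\[
P_\nu^{(n-2\nu,-1)}(2z+1)=\binom{n-1}{\nu}H_n(z),
\qquad
P_{\nu-1}^{(1,n-2\nu)}(1-2t)=\nu f_h(t).
\]
By the first, for $n\ge4$ the number $2\rho_n^2-1$ is the smallest zero of $P_\nu^{(n-2\nu,-1)}$ other than $-1$. By the second, $f_h$ is a classical orthogonal polynomial, so all zeros of $H_n$ are real. The proof above does not need this fact.
\end{remark}

\end{document}
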